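\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CL}{\mathcal C}
\newcommand{\EC}{\mathcal E}
\newcommand{\JC}{\mathcal J}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfs}{\mathsf s}

\begin{document}
\title[A sharp Hall--Higman type theorem]
{A sharp Hall--Higman type theorem for semisimple elements of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Theta$ be an irreducible representation of a finite group $G$ over an algebraically closed field $\FF$ of characteristic $\ell\ge0$. The degree $\deg(\Theta(g))$ of the minimal polynomial of $\Theta(g)$ is at most $o(g)$, the order of $g$ modulo $Z(G)$. Theorems of Hall--Higman type, named after \cite{HH}, bound it from below when $o(g)=p^a$ is a prime power. This paper concerns semisimple elements of classical groups over $\FF_q$, in characteristic $\ell\nmid q$.

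Zalesski\u\i\ \cite{Z} determined the cases with $\deg(\Theta(g))<o(g)$ when the Sylow $p$-subgroups are cyclic and $\ell\in\{0,p\}$. Elements of proper parabolic subgroups were treated by Di Martino and Zalesski\u\i\ \cite{DZ} and by Guralnick, Magaard, Saxl and Tiep \cite{GMST}. For arbitrary semisimple $p$-elements, Tiep and Zalesski\u\i\ \cite[Theorems 1.2, 1.3]{TZ1} proved that
$$\deg(\Theta(g))>p^{a-1}(p-1),$$
apart from certain Weil representations and from undecided cases of equality in which the Sylow $p$-subgroups are cyclic. In \cite{TZ2} they sharpened this for $SL_3(q)$, $SU_3(q)$, and symplectic groups in characteristic $2$. More recently, for cyclic Sylow $p$-subgroups and $\ell\neq p$, they showed in \cite{TZ3} that $\deg(\Theta(g))\ge|g|-1$ outside type $A_1$. Theorem B of that paper lists four families of classical groups in which equality might hold, and the question of when it does is left open there. For non-cyclic Sylow subgroups the general bound is still the one displayed above, which for $p=2$ is about half of $o(g)$.

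We show that the upper bound $o(g)$ is attained in all representations other than the Weil representations. Let $\CL$ consist of the following groups $G$:
\begin{itemize}
\item $SL^\eps_n(q)\le G\le GL^\eps_n(q)$ with $n\ge3$, where $\eps=+$ means linear and $\eps=-$ unitary, and $SL_n^\eps(q)\ne SL_3(2),SU_3(2),SU_4(2)$;
\item $Sp_{2n}(q)$ with $n\ge2$, other than $Sp_4(2)$, $Sp_4(3)$, $Sp_6(2)$;
\item the spin groups of nondegenerate orthogonal spaces of dimension at least $7$ over $\FF_q$, the dimension being even if $q$ is even.
\end{itemize}
A {\it Weil representation} of $SL^\eps_n(q)$, or of $Sp_{2n}(q)$ with $q$ odd, is a nontrivial composition factor of the reduction modulo $\ell$ of a complex Weil representation. Extensions of these to subgroups of $GL_n^\eps(q)$ are also called Weil representations.

Our first result is the following.

\begin{theor}\label{main1}
Let $G\in\CL$, and let $\Theta$ be an irreducible representation of $G$ of degree $>1$ in characteristic $\ell\nmid q$. If $\Theta$ is not a Weil representation, then
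$$\deg(\Theta(g))=o(g)$$
for every semisimple $g\in G$ of prime power order modulo $Z(G)$.
\end{theor}

The second result locates the exceptions among the Weil representations. A {\it pseudoreflection} is an element with matrix $\mathrm{diag}(\alpha,\beta,\ldots,\beta)$, $\alpha\ne\beta$.

\begin{theor}\label{main2}
Let $G\in\CL$, and let $\Theta$ be an irreducible representation of $G$ of degree $>1$ in characteristic $\ell\nmid q$. Suppose $g\in G$ is semisimple, $o(g)=p^a$, and $\deg(\Theta(g))<o(g)$. Then $\Theta$ is a Weil representation, and one of the following holds.

{\rm(i)} $G\rhd SL^\eps_n(q)$, $n$ is an odd prime, $o(g)=(q^n-\eps)/(q-\eps)$, and $\deg(\Theta(g))=\dim\Theta$. This number is $o(g)-2$ if $\eps=+$ and $\ell=p$, and $o(g)-1$ otherwise.

{\rm(ii)} $G=Sp_{2n}(q)$, $q$ is odd, $n$ is a $2$-power, $o(g)=(q^n+1)/2$, and $\deg(\Theta(g))=\dim\Theta=o(g)-1$.

{\rm(iii)} $G=Sp_{2n}(q)$, $p=2$, $o(g)=q+1$, one of $g\pm1$ has rank $2$, and $\deg(\Theta(g))=o(g)-1$.

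{\rm(iv)} $G\rhd SU_n(q)$ and $q+1$ is a power of $p$. Moreover, $o(g)=q+1$, or some power of $g$ is a pseudoreflection, or $(q,o(g))=(2,9)$.
\end{theor}

\begin{corol}
Outside case {\rm(iv)}, $\deg(\Theta(g))\ge o(g)-2$. If the Sylow $p$-subgroups of $G$ are cyclic, then $\deg(\Theta(g))=o(g)$ except in cases {\rm(i)} and {\rm(ii)}. \qed
\end{corol}

This settles the classical cases (a)--(d) of \cite[Theorem B]{TZ3}. For instance, an element of order $8191$ in $SL_{13}(2)$, the motivating example of \cite{TZ1}, has minimal polynomial of degree $8191$ in every nontrivial irreducible cross characteristic representation other than the Weil representation.

The four omitted quasi-simple groups are true exceptions to Theorem \ref{main1}. Examples with $(\dim\Theta,o(g))=(3,7)$, $(10,9)$, $(6,4)$, $(7,9)$ occur for $SL_3(2)$, $SU_4(2)$, $Sp_4(3)$, $Sp_6(2)$ respectively. Groups of type $A_1$ are dealt with in \cite[\S3]{TZ1}. The conditions in (iv) are necessary, and are not claimed to be sufficient. The paper \cite{TZ1} also considers conformal symplectic and Clifford groups. For odd $p$ their $p$-elements lie in $Sp$ or $Spin$ up to a central factor, so our results apply to them. Their remaining $2$-elements are not treated here.

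The main new step is in \S3. We expand the value of a Brauer character at a regular element of a Coxeter torus in terms of multiplicities of characters of a maximal unipotent subgroup, and compare it with the degree. For unitary groups this uses Kawanaka's generalized Gelfand--Graev characters \cite{K} and needs no decomposition numbers. For linear groups we use the $q$-Schur algebra, as Brundan and Kleshchev \cite{BK} did to bound degrees. In \S\S4--6 we pass from a power of $g$ to $g$ itself by a characteristic-free variant of \cite[Lemma 2.13]{TZ1}. The use of orbits on characters of unipotent radicals follows \cite{DZ} and \cite{GMST}, and where $g$ lies in a parabolic subgroup our arguments recover their results.

Throughout, $q$ is a power of the prime $r\ne\ell,p$, and $W$ is the natural module. An element is {\it irreducible} if it is so on $W$. We write $d_V(g)$ for the degree of the minimal polynomial of $g$ on a module $V$. A {\it weight} of an $r$-subgroup on $V$ is a linear character of it that occurs in $V$. Results of \cite{TZ1,TZ2,TZ3} are numbered as in the arXiv versions.

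\section{Preliminaries}

By \cite[Lemma 2.1]{TZ1} we may, and always do, take $g$ to be a $p$-element. Noncentral elements are not scalar on irreducible modules of dimension $>1$ \cite[Corollary 2.11]{TZ1}. So $r$-subgroups act faithfully on such modules, and the case $o(g)\le2$ is trivial. If $SL_n^\eps(q)\le G\le H=GL_n^\eps(q)$, then $H=GC_H(g)$. By Clifford's theorem, $g$ then has the same minimal polynomial on an irreducible $H$-module as on each of its $G$-constituents. We can therefore pass freely between $G$ and $H$.

\begin{lemma}\label{res}
{\rm(i)} Let $g=g_1g'$, where $g_1\in X\le G$ and $g'$ centralizes $X$. Then $d_V(g)\ge d_M(g_1)$ for every $\la X,g\ra$-module $V$ and every composition factor $M$ of $V|_X$.

{\rm(ii)} Suppose $g$ normalizes $X\cong SL_n^\eps(q)$ and acts on it as $y\in GL_n^\eps(q)$ does. Then every irreducible $\la X,g\ra$-module becomes an irreducible $\la X,y\ra$-module, with $y$ acting as a scalar multiple of $g$.

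{\rm(iii)} Let $m$ be a power of $p$, and let $x,y$ be invertible matrices with $x^m$ and $y^m$ scalar. Then $\deg(x\otimes y)=m$ if $\deg x\ge m-1$ and $y$ is not scalar. The same holds if $m=p\ge5$ and $\deg x,\deg y\ge p-2$.
\end{lemma}

\begin{proof}
(i) The element $g'$ is scalar on each composition factor for $X\la g'\ra$.

(ii) Let $x=y^e$ be the first positive power of $y$ in $X$. Then $g^ex^{-1}$ is central in $\la X,g\ra$. Rescale the action of $g$ so that $g^e$ acts as $x$.

(iii) Rescale so that $x^m$ and $y^m$ are identity matrices, and apply \cite[Lemma 2.12]{TZ1}.
\end{proof}

Let $k,m$ be powers of $p$, suppose $g^{km}$ acts on $V$ as a scalar $z$, and put $h=g^m$. For a root $\mu$ of $t^k-z$ set
$$f_\mu(t)=(t^k-z)/(t-\mu),\qquad V[\mu]=f_\mu(h)V.$$
We call the spaces $V[\mu]$ the {\it $h$-layers} of $V$. They are $C_G(h)$-modules, and $h$ acts on $V[\mu]$ as $\mu$. In all applications $k=o(h)$ and $km=o(g)$.

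\begin{lemma}\label{layer}
{\rm(i)} If $d_{V[\mu]}(g)=m$ for every $\mu$, then $d_V(g)=km$.

{\rm(ii)} Let $h$ normalize an $r$-subgroup $R$ and centralize $B\le R$. If $\lambda$ is a weight of $R$ on $V$ whose $\la h\ra$-orbit has length $k$, then $\lambda|_B$ is a weight of $B$ on every $h$-layer.

{\rm(iii)} Let $g$ normalize $r$-subgroups $R_0\lhd R$, with $R/R_0$ abelian and faithful on $V^{R_0}$. If $g^{p^{b-1}}$ acts nontrivially on $R/R_0$, then $d_V(g)\ge p^b$.
\end{lemma}

\begin{proof}
(i) If $\nu^{km}=z$ and $\mu=\nu^m$, then
$$\frac{t^{km}-z}{t-\nu}=\frac{t^m-\mu}{t-\nu}\,f_\mu(t^m).$$
Hence no maximal proper divisor of $t^{km}-z$ annihilates $g$.

(ii) If $v\ne0$ has weight $\lambda$, then $v,hv,\ldots,h^{k-1}v$ have distinct weights, all restricting to $\lambda|_B$. So $f_\mu(h)v$ is nonzero and has $B$-weight $\lambda|_B$.

(iii) The weights on $V^{R_0}$ generate the character group of $R/R_0$. So one of them has a $\la g\ra$-orbit of length at least $p^b$.
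\end{proof}

We use the Hall--Higman--Shult theorem \cite{HH,Sh} in the form recorded in \cite[Theorem 2.5]{TZ3}.

\begin{theor}\label{hhs}
Let $R$ be an extraspecial $r$-group, and let $b$ be an automorphism of $R$ of order $p^a>1$ which is trivial on $Z(R)$. Let $M\ne0$ be an $\FF(R\rtimes\la b\ra)$-module on which $Z(R)$ acts by a nontrivial character. Then $d_M(b)\ge p^a-1$. If equality holds, then $[R/Z(R),b]$ is an irreducible $\FF_r\la b\ra$-module of order $(p^a-1)^2$.
\end{theor}

For a totally singular subspace $E$ of $W$, let $U_E$ be the unipotent radical of its stabilizer. Let $A_E$ be the subgroup of $U_E$ acting trivially on $E^\perp$. It is abelian. In the unitary case its characters correspond to Hermitian matrices of size $\dim E$, and in the symplectic case with $q$ odd to symmetric matrices, so they have a {\it rank}. In these two cases fix a singular vector $e\neq0$ and put
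$$Q=U_{\la e\ra},\qquad Z=A_{\la e\ra}=Z(Q).$$
For $\dim W\ge3$ the linear characters of $Q$ correspond to the vectors of $e^\perp/\la e\ra$. Call a module {\it large} if $Q$ has a nontrivial weight on it. The standard model of the Weil representations shows that they are not large, and that their $A_E$-weights have rank at most $1$.

\begin{lemma}\label{large}
{\rm(i)} {\rm\cite[Theorems 2.2, 2.5, 2.6]{GMST}} Let $G=SU_n(q)$ with $n\ge4$, or $G=Sp_{2n}(q)$ with $q$ odd, $n\ge2$ and $(n,q)\ne(2,3)$. A nontrivial irreducible $\FF G$-module which is not large is a Weil module.

{\rm(ii)} An $SU_n(q)$-module is large if and only if its restriction to a standard subgroup $SU_k(q)$, $3\le k\le n$, is large.

{\rm(iii)} Let $E$ be maximal totally singular. A large $Sp_{2n}(q)$-module has an $A_E$-weight of rank $\ge2$. An $SU_4(q)$-module with an $A_E$-weight of rank $2$ is large.
\end{lemma}

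\begin{proof}
(ii) Take $e$ in the natural module of $SU_k(q)$, with $k<n$. The two groups have the same $Z$, and largeness means that the respective group $Q$ is nontrivial on $V^Z$. It remains to note that any nonzero $SU_{n-2}(q)$-orbit spans $e^\perp/\la e\ra$. So it contains a character which is nontrivial on $Q\cap SU_k(q)$.

(iii) Take $e$ as the first basis vector of $E$. A weight $(S_{ij})$ is trivial on $Z$ and nontrivial on $A_E\cap Q$ exactly when $S_{11}=0$ and some $S_{1j}\ne0$. Such a matrix has rank $\ge2$. Now $Sp_{2n-2}(q)$ is transitive on the nontrivial linear characters of $Q$, and every nondegenerate Hermitian plane has a singular vector. Both claims follow.
\end{proof}

The remaining results that we quote are collected here.

\begin{theor}\label{known}
Let $g\in G$ be a semisimple $p$-element, and let $V$ be an irreducible $\FF G$-module with $\dim V>1$ and $d_V(g)<o(g)$.

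{\rm(a)} {\rm\cite[Lemma 3.3]{TZ1}} Let $G=SL_2(q)$, $q>3$, and $g^{q+1}=1$. If $q$ is odd, then $o(g)=(q+1)/2$ and $d_V(g)=o(g)-1$. If $q$ is even, then $o(g)=q+1$ and $d_V(g)\ge o(g)-2$.

{\rm(b)} {\rm\cite[Theorem 5.4, Proposition 6.1]{TZ1}} If $G=GL_p^\eps(q)$, $p>2$, and $g$ is irreducible, then $G=GU_3(2)$ and $V$ is a Weil module.

{\rm(c)} {\rm\cite[Proposition 6.1]{TZ1}, \cite[Lemma 5.1, Proposition 5.2]{TZ2}} Theorem \ref{main2} holds for $G=GU_3(q)$, $q>2$. If in addition $g^{q+1}=1$, then $o(g)=q+1$.

{\rm(d)} {\rm\cite[Proposition 5.7]{TZ1}, \cite[Lemma 2.5]{TZ2}} Let $G=Sp_{2n}(q)\ne Sp_4(2)$, $n\ge2$. If $q$ is even, then $G=Sp_6(2)$, $|g|=9$, $d_V(g)\ge7$, and either $\dim V=7$ or $(\ell,\dim V)=(3,21)$. If $q$ is odd and $g$ is irreducible, then $n$ is a $2$-power, $|g|=(q^n+1)/2$, $d_V(g)=|g|-1$, and the Sylow $p$-subgroups are cyclic.

{\rm(e)} {\rm\cite[Lemma 5.10]{TZ1}} If $G=Spin^-_{4n}(q)$, $n\ge2$, and $g$ is irreducible, then the Sylow $p$-subgroups are cyclic.

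{\rm(f)} {\rm\cite[Theorem 1.1]{Z}, \cite[Theorem B]{TZ3}} Let $G\in\CL$ be quasi-simple with cyclic Sylow $p$-subgroups, and let $g$ be irreducible. If $\ell\in\{0,p\}$, then $V$ is a Weil module as in Theorem \ref{main2}{\rm(i)} or {\rm(ii)}. If $\ell\neq p$, then $G$ is $SL_n^\eps(q)$ or $Spin^-_{2n}(q)$ with $n$ odd, or $Sp_{2n}(q)$ with $q$ odd; and if $G=Sp_4(q)$, then $V$ is a Weil module of dimension $(q^2-1)/2$.
\end{theor}

\section{Regular semisimple elements of Coxeter tori}

In this section $G=GL_n^\eps(q)$ with $n\ge3$ odd, $U$ is a Sylow $r$-subgroup of $G$, and
$$N=(q^n-\eps)/(q-\eps).$$
For a partition $\rho$ of $n$ let $T_\rho$ be a maximal torus of type $\rho$. Thus $T=T_{(n)}$ is cyclic of order $q^n-\eps$. Let $\pi_\rho=\sum_\theta R_{T_\rho}(\theta)$ be the sum of all Deligne--Lusztig characters attached to $T_\rho$. It equals $|T_\rho|$ times the Green function of $T_\rho$, and the $\pi_\rho$ form a basis of the space of class functions supported on unipotent elements \cite[Chapter 7]{C}.

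We identify this space with the symmetric functions of degree $n$ by sending $\pi_\rho$ to the power sum $\sfp_\rho$. By transitivity of Deligne--Lusztig induction, Harish-Chandra induction becomes multiplication. Elementary symmetric functions and Schur functions are denoted by $\sfe_k$ and $\sfs_\lambda$, see \cite{M}.

For such a class function $\xi$, let $\la V,\xi\ra$ be its scalar product with the Brauer character of $V$. If $\xi$ is induced from an irreducible character $\eta$ of $U$, this is the multiplicity of $\eta$ in $V|_U$. Put
$$c(V)=\la V,\pi_{(n)}\ra.$$
The first lemma makes explicit the constant in the proof of \cite[Theorem 4.2]{TZ1}.

\begin{lemma}\label{value}
Suppose that $\eps q$ has order $n$ modulo $p$, and $\ell\ne0,p$. Let $g$ be a $p$-element, and let $V$ be an irreducible $\FF G$-module with Brauer character $\varphi$, such that $1<d_V(g)<|g|$. Then either $V$ lifts to characteristic $0$, or $\varphi(x)=c(V)$ for all $1\ne x\in\la g\ra$ and
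$$\dim V+(|g|-1)c(V)=0.$$
In the latter case $\dim V+(N-1)c(V)\le0$.
\end{lemma}

\begin{proof}
Every nontrivial $p$-element is regular, with centralizer conjugate to $T$. Take $g\in T$. By \cite{BM}, $\varphi$ is the restriction to $\ell'$-elements of an integral combination $\chi$ of characters in a union of blocks $\EC_\ell(G,(s))$. If $p$ divides $|s|$, then all irreducible characters in this union have degree $|G:T|_{r'}$, so $V$ lifts.

Otherwise every $\theta$ with $(\chi,R_T(\theta))\ne0$ has order prime to $p$. The formula for character values at regular semisimple elements \cite[\S7.5]{C} gives, for $1\ne x\in\la g\ra$,
$$\varphi(x)=\sum_\theta(\chi,R_T(\theta))\,\theta(x)=\sum_\theta(\chi,R_T(\theta))=c(V).$$
So the nontrivial characters of $\la g\ra$ all have the same positive multiplicity in $V$, and the trivial one must be absent. This is the stated equation. It forces $c(V)<0$, and $|g|\le N$.
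\end{proof}

\begin{theor}\label{unit}
Let $G=GU_n(q)$ with $n\ge5$ odd. Every large $\FF G$-module $V$ satisfies $\dim V+(N-1)c(V)>0$.
\end{theor}

\begin{proof}
Write $n=2m+1$.

1) We first bound $\dim V$. Put $V_0=V$, and let $V_{j+1}$ be the fixed space on $V_j$ of the subgroup $Q$ of $GU_{n-2j}(q)$. Thus $V_j$ is a $GU_{n-2j}(q)$-module. For $j<m$, that subgroup $Q$ has $q-1$ nonlinear irreducible characters. They have degree $q^{n-2j-2}$ and are conjugate under the normalizer. Let $w_j$ be their common multiplicity in $V_j$, and let $y_j$ be the largest multiplicity in $V_j$ of a nontrivial linear character. We claim that
\begin{equation}\label{mono}
w_j\ge w_{j+1},\qquad y_j\ge y_{j+1}\qquad(0\le j\le m-2).
\end{equation}
It suffices to treat $j=0$. Let $E=\la e,e_2\ra$ be totally singular.

The fixed space $V^Q$ shows that some rank $1$ weight of $A_E$ has multiplicity at least $q^{n-4}w_1$. All rank $1$ characters are conjugate, and $q^2$ of them restrict to a given nontrivial character of $Z$. Hence $q^{n-2}w_0\ge q^2q^{n-4}w_1$.

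The characters of $U_E/A_E$ are pairs $(v_1,v_2)$ of vectors of $E^\perp/E$, on which $GL(E)$ acts naturally. Here $v_1$ gives the restriction to $Q\cap U_E$. Some $(0,v)$ with $v\ne0$ has multiplicity at least $y_1$, and hence so has each $(v,\alpha v)$, $\alpha\in\FF_{q^2}$. These $q^2$ characters are permuted regularly by $Q/(Q\cap U_E)$. So the sum of their weight spaces is an induced $Q$-module, in which each of the $q^2$ linear characters of $Q$ extending $v$ occurs at least $y_1$ times. This proves \eqref{mono}.

Put $y=y_0>0$ and $w=w_{m-1}$. The nontrivial linear characters of $Q$ form two orbits under $N_G(Q)$. The smaller one consists of the singular vectors and has length $I=(q^{n-2}+1)(q^{n-3}-1)$. Since $\sum_{j<m}(q-1)q^{n-2j-2}=N-1$, we obtain
\begin{equation}\label{dim}
\dim V\ge(N-1)w+Iy>(N-1)(w+q^{n-4}y).
\end{equation}
The last step uses $(q^{n-3}-1)(q+1)\ge q^{n-2}$. It now suffices to prove that
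\begin{equation}\label{goal}
c(V)\ge-w-q^{n-4}y.
\end{equation}

2) We recall the generalized Gelfand--Graev characters $\gamma_\lambda$ of $GU_n(q)$. Kawanaka's formula, valid for all $q$ (\cite[\S3.2]{K}, see also \cite[\S2]{Cl}), reads in our notation
$$\gamma_\lambda=(-1)^{n(\lambda)+\lfloor n/2\rfloor}\sum_{\nu\vdash n}K_{\nu\lambda}(-q)\,\sfs_{\nu'}.$$
Here $n(\lambda)=\sum(i-1)\lambda_i$, and the $K_{\nu\lambda}$ are the Kostka--Foulkes polynomials. We need only $\gamma_{n,b}:=\gamma_{(n-b,b)}$ for $0\le b\le m$. Put $\sigma_b=\sfs_{(n-b,b)'}$ and $\gamma_{n,-1}=0$. Since $K_{(n-i,i),(n-b,b)}(t)=t^{b-i}$ for $i\le b$, we have
\begin{equation}\label{kaw}
\gamma_{n,b}-q\gamma_{n,b-1}=(-1)^{b+m}\sigma_b.
\end{equation}

The Dynkin grading of $W$ for $(n-b,b)$ has degrees $n-b-1,n-b-3,\ldots$ and $b-1,b-3,\ldots$. They are pairwise distinct because $n$ is odd. So the associated filtration $U_1\ge U_2\ge\cdots$ starts with $U_1=U$. By construction, $\gamma_{n,b}$ is induced from an irreducible character $\eta_b$ of $U$ of degree $q^b$. Its restriction to $U_2$ is a multiple of the linear character of $U_2/U_3$ defined by a nilpotent element of type $(n-b,b)$ and degree $-2$. This element does not kill the vector of top degree, so the linear character is nontrivial on $Q\cap U_2$. Also $Z\le U_3$ if $n\ge5$. Thus, for $n\ge5$, $\eta_b|_Q$ is a sum of nontrivial linear characters.

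3) Next we expand $\sfp_n$. The Gelfand--Graev character of $GL_j(q^2)$ is $\sum_{\rho\vdash j}(-1)^{j-l(\rho)}z_\rho^{-1}\pi_\rho$, where $l(\rho)$ is the number of parts. A torus of type $\rho$ in this Levi factor has type $2\rho$ in the unitary group. So Harish-Chandra induction with this character on the factor $GL_j(q^2)$ is multiplication by $\sfa_j=\sum_{\rho\vdash j}(-1)^{j-l(\rho)}z_\rho^{-1}\sfp_{2\rho}$. With $\mathsf E(z)=\sum\sfe_kz^k$ we have
$$\sum_{j\ge0}(-1)^j\sfa_jz^{2j}=\mathsf E(z)\mathsf E(-z),\qquad
\sum_{i\ge1}(-1)^{i-1}\sfp_iz^i=\frac{z\mathsf E'(z)}{\mathsf E(z)}.$$
Multiply these series and take the coefficient of $z^n$. Using $\sfe_{n-b}\sfe_b=\sum_{i\le b}\sigma_i$, we get
$$\tau_n:=\sum_{j=0}^m(-1)^j\sfa_j\sfp_{n-2j}
=\sum_{b=0}^m(-1)^b(n-2b)\sfe_{n-b}\sfe_b
=\sum_{i=0}^m(-1)^i(m-i+1)\sigma_i.$$
This computation and \eqref{kaw} are valid in every odd degree. Hence for all $k\ge0$,
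\begin{equation}\label{tau}
\tau_{2k+1}=(-1)^k\sum_{s=0}^k\bigl(1-(q-1)s\bigr)\gamma_{2k+1,k-s}.
\end{equation}
Inverting the series $\sum(-1)^j\sfa_jz^{2j}$ gives
\begin{equation}\label{expand}
\sfp_n=\sum_{j=0}^m\sum_\alpha(-1)^{j-l(\alpha)}\sfa_\alpha\tau_{n-2j},
\end{equation}
where $\alpha$ runs over the compositions of $j$ and $\sfa_\alpha=\prod\sfa_{\alpha_i}$.

4) By \eqref{tau} and \eqref{expand}, $c(V)$ is a combination of the numbers $\la V,\sfa_\alpha\gamma_{n-2j,b}\ra$. Each is the multiplicity of an irreducible character of $U$.

The composition $(1^m)$ contributes a nonnegative amount. Since $\tau_3=-\gamma_{3,1}+(q-2)\gamma_{3,0}$ and $\la V_{m-1},\gamma_{3,1}\ra=w$, the composition $(1^{m-1})$ contributes at least $-w$.

All the other multiplicities are at most $y$. For $\alpha=(1^j)$ with $j\le m-2$, this follows from 2) and \eqref{mono}. If $\alpha$ has a part $\ge2$, we may move that part to the front, as the $\sfa_i$ commute. The corresponding character of $U$ then restricts to $Q$ as a multiple of a nontrivial linear character. Thus $c(V)\ge-w-Cy$, where $C$ is the sum of the absolute values of the negative coefficients of these other multiplicities.

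Let $m\ge4$. For $k\ge1$, the absolute values of the coefficients in \eqref{tau} add up to
$$1-k+(q-1)k(k+1)/2\le(q-1)^22^{k-1}.$$
There are $2^{j-1}$ compositions of $j\ge1$, so $C\le(q-1)^22^{m-2}(m+3)$. As $q-1\le(q/2)^2$ and $m+3\le2^{m-1}$, this is at most $q^{2m-3}=q^{n-4}$.

If $m=3$, the terms $\tau_7$, $\sfa_1\tau_5$, $-\sfa_2\tau_3$ and $-2\sfa_1\sfa_2\tau_1$ give
$$C=1+(3q-5)+(q-2)+2=4q-4\le q^3.$$

If $m=2$, then
$$c(V)\ge-w-y-(q-2)\la V,\gamma_{5,1}\ra-(2q-3)\la V,\gamma_{5,0}\ra.$$
For the partition $(4,1)$ we have $Q\le U_2$, so $\eta_1|_Q$ is $q$ times a linear character and $\la V,\gamma_{5,1}\ra\le y/q$. There are $q^2-1$ conjugate nondegenerate linear characters of $U$ with the same restriction to $Q$, so $\la V,\gamma_{5,0}\ra\le y/(q^2-1)$. Hence $c(V)\ge-w-2y$. This proves \eqref{goal} in all cases.
\end{proof}

\begin{theor}\label{lin}
Let $G=GL_n(q)$ with $n\ge3$ odd and $(n,q)\ne(5,2)$. If $V$ is an irreducible $\FF G$-module of dimension $>1$ which is not a Weil module, then $\dim V+(N-1)c(V)>0$.
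\end{theor}

\begin{proof}
1) For $J\subseteq\{1,\ldots,n-1\}$, let $a_J$ be the multiplicity in $V$ of a linear character of $U$ that is nontrivial exactly on the simple root subgroups indexed by $J$. Then $a_J=\la V,\sfe_\alpha\ra$, where $\alpha$ is the composition of $n$ whose partial sums are the elements of $\{1,\ldots,n\}\setminus J$. In particular, $a_J$ depends only on the underlying partition. We have
$$\dim V=\sum_Ja_J\prod_{i\in J}(q^i-1),\qquad c(V)=\sum_J(-1)^{|J|}\alpha_1a_J.$$
The second formula is Newton's expression of $\sfp_n$ in the $\sfe_i$. The first comes from iterating
$$\dim V=\sum_{k=1}^n\dim V^{(k)}\prod_{i=n-k+1}^{n-1}(q^i-1),$$
where the $V^{(k)}$ are the Bernstein--Zelevinsky derivatives; see \cite[\S13]{Ze} and \cite[Chapter 5]{BDK}. It involves only character values on unipotent elements, so it holds for Brauer characters too.

View $J$ as a subset of $\ZZ/n\ZZ$. On each rotation class $\JC$ of proper subsets, the members avoiding $0$ have a common value $a_\JC$ of $a_J$. Their numbers $\alpha_1$ add up to $|\JC|\le n$, since every member of $\JC$ is uniquely of the form $J-i$ with $0\notin J$ and $0\le i<\alpha_1$. Hence
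\begin{equation}\label{linsum}
\dim V+(N-1)c(V)=\sum_\JC\bigl(D_\JC+(-1)^{|J|}|\JC|(N-1)\bigr)a_\JC,
\end{equation}
where $D_\JC=\sum_{0\notin J\in\JC}\prod_{i\in J}(q^i-1)$.

2) For the class of singletons $D_\JC=N-n$, so its coefficient is $-(n-1)N$. All other coefficients are positive. This is clear for even $|J|$. If $|J|\ge3$, let $\delta\le n/3$ be the least cyclic distance between two elements of $J$. Some rotation of $J$ avoids $0$ and contains $n-1$ and $n-1-\delta$. As $q^{n-1}-1\ge(N-1)/2$, we get
$$D_\JC\ge\tfrac12(N-1)(q-1)(q^{n-1-\lfloor n/3\rfloor}-1)>n(N-1),$$
because $n\ge5$ is odd and $(n,q)\ne(5,2)$.

Let $a_1,a_2,a_3$ be the multiplicities for the partitions $(2,1^{n-2})$, $(2,2,1^{n-4})$, $(3,1^{n-3})$, with $a_2=0$ if $n=3$. We may now assume that $a_1\ne0$ and $c(V)\ne0$. Let $V$ belong to $\EC_\ell(G,(s))$. Since $c(V)\ne0$, $s$ is conjugate to an element of $T$, so its eigenvalues are Galois conjugate. Since $a_1\ne0$, the Harish-Chandra restriction of $V$ to $GL_2(q)\times GL_1(q)^{n-2}$ is nonzero, so $s$ has an eigenvalue in $\FF_q$. Thus $s$ is central. After twisting by a linear character we may take $s=1$.

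3) Now $V$ is a unipotent module $D(\lambda)$, with $\lambda\ne(n),(n-1,1)$. By Dipper and James \cite{DJ} (see also \cite{BDK}), the multiplicity of $D(\lambda)$ in the unipotent character $\chi_\nu$ equals that of the simple module $L(\lambda')$ in the Weyl module $\Delta(\nu')$ of the $q$-Schur algebra $S_q(n,n)$. Both $(\chi_\nu,\sfe_\alpha)$ and $\dim\Delta(\nu')_\alpha$ equal the Kostka number $K_{\nu'\alpha}$. Inverting the decomposition matrix gives $\la V,\sfe_\alpha\ra=\dim L(\lambda')_\alpha$.

The weight $(2,1^{n-2},0)$ is not the highest weight of $L(\lambda')$. So no nonzero vector of this weight is killed by all divided powers of the simple raising operators $E_i$. Weights have nonnegative entries, so only $E_1,\ldots,E_{n-2}$ themselves can be nonzero on it. The first leads to a weight of type $(3,1^{n-3})$, and the others to weights of type $(2,2,1^{n-4})$. Therefore
$$a_1\le a_3+(n-3)a_2.$$
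The coefficient of $a_3$ in \eqref{linsum} exceeds $n(N-1)>(n-1)N$. For $n\ge5$, the total coefficient of $a_2$ is at least
$$(q^{n-1}-1)\sum_{i=1}^{n-3}(q^i-1)+\frac{n(n-3)}2(N-1)\ge\frac{(n-3)(2n-1)}2(N-1),$$
since $\sum_{i\le n-3}(q^i-1)\ge(n-3)(n-1)$ for $(n,q)\ne(5,2)$. This exceeds $(n-3)(n-1)N$. So \eqref{linsum} is positive.
\end{proof}

\section{Linear, unitary and symplectic groups: Irreducible elements}

From now on $V$ is an irreducible $\FF G$-module of dimension $>1$. We use the description of irreducible $p$-elements in \cite[Lemma 5.1, Proposition 5.2]{TZ1}. In particular, if $g\in GL_n^\eps(q)$ is irreducible, then $n=n_0p^b$, where $n_0$ is the order of $\eps q$ modulo $p$, and $n$ is odd if $\eps=-$. Irreducible $2$-elements of symplectic and orthogonal groups exist only in dimension $\le2$.

\begin{lemma}\label{quad}
Let $G=GL_n(q)$ with $n\ge4$ even and $(n,q)\ne(4,2)$. Let $h$ be a central $p$-element of $H=GL_{n/2}(q^2)<G$. Then every $h$-layer of $V$ has an $H$-composition factor of dimension $>1$.
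\end{lemma}

\begin{proof}
The $\FF_q$-linear maps from one coordinate line of $\FF_{q^2}^{n/2}$ to another give an abelian unipotent subgroup
$$A\cong\{x+y\sigma\mid x,y\in\FF_{q^2}\},$$
where $\sigma$ is the $q$th power map. Identify $A$ with its character group by the trace form. The weights on $V$ form a union of rank classes, and $\det(x+y\sigma)=x^{q+1}-y^{q+1}$.

There is a weight with $xy\ne0$. Indeed, every element of rank $1$ has this property, and so does some element of rank $2$ if $q>2$. If $q=2$, then $A$ is a block in a similar group of $2\times4$ matrices. Each nonzero rank class of that group contains a matrix whose block has rank $1$.

If $h$ is the scalar $\beta$, it fixes $x$ and multiplies $y$ by $\beta^{1-q}$, which has order $o(h)$. So our weight has an orbit of length $o(h)$. It is nontrivial on $A\cap H\le[H,H]$. Apply Lemma \ref{layer}(ii).
\end{proof}

\begin{propo}\label{irr1}
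Let $G=GL_n^\eps(q)\ne GL_3(2)$, $n\ge3$, and let $g$ be an irreducible $p$-element with $p\nmid(q-\eps)$. If $d_V(g)<o(g)$, then $V$ is a Weil module as in Theorem \ref{main2}{\rm(i)}, and $n_0=n$.
\end{propo}

\begin{proof}
Here $g\in SL_n^\eps(q)$ and $o(g)=|g|$.

1) Let $n=n_0$, so that the Sylow $p$-subgroups are cyclic. By Theorem \ref{known}(c),(f), we may assume that $\ell\ne0,p$, that $n$ is odd, that $n\ge5$ if $\eps=-$, and that $V$ does not lift. Then the second alternative of Lemma \ref{value} holds. If $G\ne GL_5(2)$, Theorems \ref{unit} and \ref{lin} and Lemma \ref{large}(i) show that $V$ is a Weil module. For $GL_5(2)$, the rational values of irreducible Brauer characters on elements of order $31$ are $0,\pm1$ \cite{JLPW}. So $\dim V=30$, and again $V$ is a Weil module.

The Brauer character $\varphi$ of a Weil module satisfies $N-2\le\varphi(1)\le N$ and $\varphi(g)=\varphi(1)-N$. The equation of Lemma \ref{value} becomes $N=|g|(N-\varphi(1))$. As $N$ is odd, $|g|=N$ and $\dim V=d_V(g)=N-1$. Finally $n$ is prime: a divisor $1<d<n$ would give the divisor $(q^d-\eps)/(q-\eps)>1$ of $N$, which is prime to $p$.

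2) Let $b\ge1$ and $q_1=q^{p^b}$. Then $g$ is irreducible in a subgroup $SL^\eps_{n_0}(q_1)$, and $\eps q_1$ has order $n_0>1$ modulo $p$. Restrict $V$ to this subgroup. By 1) and Theorem \ref{known}(a), $|g|$ equals $(q_1^{n_0}-\eps)/(q_1-\eps)$ or half of it. So any prime modulo which $\eps q$ has order $n$ divides $|g|$, which is absurd. By Zsigmondy's theorem such a prime exists, unless $G=GL_6(2)$ and $|g|=9$.

In that case $g$ is irreducible in $H=GL_3(4)$ and $h=g^3\in Z(H)$. Lemma \ref{quad}, Theorem \ref{known}(b) and Lemma \ref{layer}(i) give $d_V(g)=9$, a contradiction.
\end{proof}

\begin{propo}\label{irr2}
Let $G=GL_n^\eps(q)\ne GU_3(2)$, $n\ge3$, and let $g$ be an irreducible $p$-element with $p\mid(q-\eps)$. Then $d_V(g)=o(g)$.
\end{propo}

\begin{proof}
Here $n=p^b$, and by Theorem \ref{known}(b) we may assume $b\ge2$.

1) Suppose $p>2$ or $q\equiv1\pmod4$. By the proofs of \cite[Lemmas 5.3, 5.6]{TZ1}, $o(g)=n$, and $W$ has a basis, orthonormal if $\eps=-$, with $gv_i=v_{i+1}$ for $i<n$ and $gv_n\in\la v_1\ra$. Put $h=g^p$ and $d=n/p=o(h)$. Then $H=C_G(h)\cong GL_p^\eps(q^d)$, and $g$ is irreducible in $H$. So $d_M(g)=p$ for every irreducible $H$-module $M$ of dimension $>1$. This is Theorem \ref{known}(b) if $p>2$, and is trivial if $p=2$. By Lemma \ref{layer}(i), it suffices to find an $r$-subgroup of $H$ that is nontrivial on every $h$-layer.

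Cut the basis into $d$ consecutive blocks of size $p$, which $h$ permutes cyclically. Let $Z_1$ be a root subgroup of transvections on the first block. Its $\la h\ra$-conjugates generate $D=Z_1\times\cdots\times Z_d$, and the diagonal subgroup $B=C_D(h)$ lies in $H$. The group $D$ consists of the diagonal matrices in an abelian unipotent subgroup $A$, isomorphic to the additive group of all $d\times d$ matrices if $\eps=+$, and of Hermitian ones if $\eps=-$.

The weights of $A$ on $V$ include all matrices of some positive rank. One of these has exactly one nonzero diagonal entry: take a block sum of zeros, copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and one block $(1)$ or $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Its restriction to $D$ has an $\la h\ra$-orbit of length $d$ and is nontrivial on $B$. Now apply Lemma \ref{layer}(ii).

2) Suppose $p=2$ and $q\equiv3\pmod4$, so $\eps=+$. Then $g$ is irreducible in $H=GL_{n/2}(q^2)$ and has order $n/2$ modulo $Z(H)$. By 1), or trivially if $n=4$, we have $d_M(g)=n/2$ for all irreducible $H$-modules $M$ of dimension $>1$. Apply Lemmas \ref{quad} and \ref{layer}(i) with $h=g^{n/2}$.
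\end{proof}

\begin{propo}\label{irr3}
Let $G=Sp_{2n}(q)\in\CL$, and let $g$ be an irreducible $p$-element with $d_V(g)<o(g)$. Then $V$ is a Weil module as in Theorem \ref{main2}{\rm(ii)}.
\end{propo}

\begin{proof}
By Theorem \ref{known}(d),(f), we may assume that $q$ is odd, $n\ge4$ is a $2$-power, and $d_V(g)+1=|g|=(q^n+1)/2$. The Weil modules of dimension $(q^n+1)/2$ are reductions of characters of $p$-defect zero, so they are free over $\la g\ra$. It therefore suffices to show that $V$ is a Weil module.

Embed $g$ in $Y=Sp_4(q_1)$, where $q_1=q^{n/2}$. By Theorem \ref{known}(f), every composition factor of $V|_Y$ is trivial or a Weil module. Let $E$ be a maximal totally singular $\FF_{q_1}$-subspace, and put $D=W/E$. The characters of $A_E$ are the elements of $\mathrm{Sym}^2_{\FF_q}D$. Restriction to $A_E\cap Y$ is the natural map to $\mathrm{Sym}^2_{\FF_{q_1}}D$. So the image of each weight of $V$ has rank $\le1$.

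Suppose $V$ has a weight $\sum_{i=1}^k\alpha_ix_i^2$ of rank $k\ge2$. Conjugating, we may take the $x_i$ to be any $\FF_q$-independent vectors. Distribute them between two $\FF_{q_1}$-lines of $D$, using both lines. Choose the last vector in each line so that the corresponding partial sum has nonzero image. This excludes at most two of at least $q_1-q_1/q>2$ vectors. The image now has rank $2$, a contradiction. By Lemma \ref{large}(i),(iii), $V$ is a Weil module.
\end{proof}

\section{Linear, unitary and symplectic groups: Reducible elements}

Suppose $g\in GL_n(q)$ stabilizes a subspace $0\ne E\ne W$. The noncentral powers of $g$ act nontrivially on the unipotent radical $\mathrm{Hom}(W/E,E)$. So $d_V(g)=o(g)$ by Lemma \ref{layer}(iii), as in \cite{DZ}.

For the other groups, call an irreducible $\la g\ra$-submodule of $W$ {\it leading} if $g$ has the same order on it as on $W$. If $o(g)>2$, a leading submodule is either totally singular or nondegenerate. In the unitary case, an element stabilizing a totally singular subspace $E$ centralizes $A_E$ only if it acts on $E$ as a scalar of order dividing $q+1$.

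\begin{propo}\label{red1}
Let $G=GU_n(q)$, $n\ge4$, and let $g$ be a reducible $p$-element with $p\nmid(q+1)$. Then $d_V(g)=o(g)$.
\end{propo}

\begin{proof}
Suppose not, and let $W_1$ be a leading submodule. It is not totally singular, by Lemma \ref{layer}(iii) applied to $A_{W_1}$. So it is nondegenerate, of odd dimension $k$ with $3\le k<n$. By Lemma \ref{res}(i) and Proposition \ref{irr1}, all nontrivial composition factors of $V|_{SU(W_1)}$ are Weil modules, and $|g|=(q^k+1)/(q+1)=|GU_k(q)|_p$. By Lemma \ref{large}, $V$ is a Weil module.

On $SU_n(q)$, the module $V$ therefore lifts to a complex Weil character $\zeta^i_n$, $i\in\ZZ/(q+1)\ZZ$ \cite{HM}. The restriction of $\zeta_n^i$ to $GU_k(q)\times GU_{n-k}(q)$ is $\sum_j\zeta_k^j\otimes\zeta_{n-k}^{i-j}$. For $j\ne0,i$ the summand is nonzero, and $\zeta_k^j$ has degree $|g|$ and $p$-defect zero. If $\ell\ne p$, it follows that $g$ has $|g|$ eigenvalues on $V$. If $\ell=p$, then $V|_{SU(W_1)}$ has a projective composition factor, and Lemma \ref{res}(i) applies. Either way $d_V(g)=|g|$, a contradiction.
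\end{proof}

\begin{propo}\label{red2}
Let $G=GU_n(q)$, $n\ge4$, and let $g$ be a reducible $p$-element with $p\mid(q+1)$. Suppose $d_V(g)<o(g)$. Then $q$ and $g$ satisfy the conditions of Theorem \ref{main2}{\rm(iv)}. Moreover, $V$ is not large, unless $(n,q,o(g))=(4,2,9)$.
\end{propo}

\begin{proof}
Let $m$ be the least power of $p$ such that $h=g^m$ satisfies $h^{q+1}=1$, and put $k=o(h)$. Then $o(g)=km$, and $h$ is diagonal in an orthonormal basis.

1) Suppose $m=1$ and $g$ has $n$ distinct eigenvalues, so that $q\ge3$. Choose three eigenvalues, two of which have a ratio of order $o(g)$. Restrict $V$ to the corresponding subgroup $GU_3(q)$. Lemma \ref{res}(i) and Theorem \ref{known}(c) show that $o(g)=q+1$ and that no composition factor is large. By Lemma \ref{large}(ii), $V$ is not large.

2) In the remaining cases we choose a $g$-invariant nondegenerate subspace $W_1$ of dimension $\ge2$ on which $h$ is a scalar $\alpha$. If $m=1$, take a plane in an eigenspace. If $m>1$, let $E$ be a leading submodule. Take $W_1=E$ if $E$ is nondegenerate. Otherwise take $W_1=E\oplus E'$, where $E'$ is a $g$-invariant complement to $E^\perp$ in $W$.

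Put $X=GU(W_1)\le C_G(h)$ and $g_1=g|_{W_1}$, which has order $m$ modulo $Z(X)$. Choose a hyperbolic pair $e,f\in W_1$, with $e\in E$ if $E$ is totally singular. Put $W'=\la e,f\ra^\perp$. Then $Z\le X$, and $h'=\alpha^{-1}h$ acts on $Q/Z\cong W'$ with order $k$.

Let $M$ be an irreducible $X$-module. We claim that $d_M(g_1)=m$ in each of the following cases:

(A) $Z$ is nontrivial on $M$ and $X\ne GU_3(2)$;

(B) $\dim W_1\ge3$ and $M$ is large.

\noindent We may assume $m>1$. If $E$ is nondegenerate, the claim follows from Proposition \ref{irr2} and Theorem \ref{known}(b). If $E$ is totally singular, then (B) implies (A). The group $A_E$ is irreducible under $GL(E)$, hence faithful on $M$, and $g^{m/p}$ acts nontrivially on it. So Lemma \ref{layer}(iii) applies.

3) Let $V_\psi\neq0$ be the weight space of a nontrivial character $\psi$ of $Z$. If $d_{V_\psi}(h)=k$, then $Z$ is nontrivial on every $h$-layer. By (A) and Lemmas \ref{res}(i) and \ref{layer}(i), this forces $X=GU_3(2)$. Then $q=2$ and $o(g)\in\{3,9\}$.

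If $d_{V_\psi}(h)<k$, apply Theorem \ref{hhs} to $h'$ and $Q/\ker\psi$. It shows that $[W',h']$ is a line and $k=q+1$. So $h$ is a pseudoreflection. This proves the first assertion.

4) Suppose $V$ is large. Then the weights of $Q$ include all nonzero singular vectors of $W'$, or all nonsingular ones. In particular, $Q/Z$ is faithful on $V^Z$. If $\dim W_1=2$, then $g$ stabilizes $\la e\ra$, and its noncentral powers act nontrivially on $Q/Z$. This contradicts Lemma \ref{layer}(iii).

So $\dim W_1\ge3$. Choose an orthonormal eigenbasis $u_1,u_2,\ldots$ of $W'$ for $h'$, such that $u_1\in W_1$ and the eigenvalue of $u_2$ has order $k$. Unless $(n,q)=(4,2)$, there are both singular and nonsingular vectors whose first two coordinates are nonzero. One of them is a weight. Its $\la h\ra$-orbit has length $k$, and it is nontrivial on $Q\cap X$. By Lemma \ref{layer}(ii), every $h$-layer is a large $X$-module. Now (B) and Lemmas \ref{res}(i) and \ref{layer}(i) give $d_V(g)=o(g)$, a contradiction. Finally, if $(n,q)=(4,2)$, then $\dim W_1=3$ and $o(g)=9$.
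\end{proof}

\begin{lemma}\label{sing}
Let $G\in\CL$ be a spin group, or a symplectic group with $q$ odd. Suppose $g$ has a totally singular leading submodule $E$, of dimension $\ge3$ in the spin case. Then $d_V(g)=o(g)$.
\end{lemma}

\begin{proof}
Assume $o(g)>2$, and put $h=g^{o(g)/p}$. It is nontrivial on $E$. The group $A=A_E$ is $\mathrm{Sym}^2E$ or $\Lambda^2E$, on which $GL(E)$ acts with kernel $\{\pm1\}$. By Lemma \ref{layer}(iii), we may assume that $p=2$ and $h|_E=-1$. Then $h$ centralizes $A$ and acts on $W$ as an involution with fixed space $W_+\ne0$.

The subgroup $[h,U_E]$ covers $E\otimes W_+\le U_E/A$. Taking commutators, we see that it contains $A$. So $h$ is not scalar on the $U_E$-module $[V,A]$, and hence $A$ is nontrivial on every $h$-layer. It is even faithful there, because $C_G(h)\cap N_G(A)$ acts irreducibly on $A$. As $g^{o(g)/4}$ has square $-1$ on $E$, it acts nontrivially on $A$. Apply Lemma \ref{layer}(iii) to each layer, and then Lemma \ref{layer}(i).
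\end{proof}

\begin{propo}\label{red3}
Let $G=Sp_{2n}(q)\in\CL$, and let $g$ be a reducible $p$-element with $d_V(g)<o(g)$. Then $V$ is a Weil module as in Theorem \ref{main2}{\rm(iii)}.
\end{propo}

\begin{proof}
By Theorem \ref{known}(d), $q$ is odd.

1) Suppose $g$ has an eigenvalue $\pm1$. Replacing $g$ by $-g$ if necessary, we may assume that $ge=e$. Then $g$ centralizes $Z$ and acts on $Q/Z$ with order $|g|=o(g)$. By Theorem \ref{hhs}, $d_V(g)=|g|-1$, and $[W,g]$ is irreducible of order $(|g|-1)^2$. As $q$ is odd, $p=2$. So $[W,g]$ is a plane and $|g|=q+1$. If $V$ were large, $Q/Z$ would be faithful on $V^Z$, contrary to Lemma \ref{layer}(iii). So $V$ is a Weil module.

2) Suppose $g$ has no eigenvalue $\pm1$. By Lemma \ref{sing}, a leading submodule $W_1$ is nondegenerate. Let $m$ be the order of $g|_{W_1}$ modulo $\pm1$, and put $h=g^m$, so $h^2=1$. If $h$ is central, put $W_2=W_1^\perp$. Otherwise $p=2$ and $h|_{W_1}=-1$, and we let $W_2$ be the fixed space of $h$. Put $X_i=Sp(W_i)$ and $g_i=g|_{W_i}$. Then $g_2$ is not central in $X_2$.

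If $(p,q)=(2,3)$, then $W_1$ is a plane and $g^2=-1$, a trivial case. So both $X_i$ are quasi-simple, and $q\ge5$ if $h$ is not central.

Let $E=\la e_1,e_2\ra$ with $0\ne e_i\in W_i$. The weights of $A_E$ include a nonzero congruence class of symmetric $2\times2$ matrices. A nonzero binary quadratic form vanishes on at most two of the $q+1$ lines. So this class contains a matrix with $S_{11}S_{22}\ne0$, and if $q\ge5$ we may also require $S_{12}\ne0$. A noncentral $h$ changes the sign of $S_{12}$.

By Lemma \ref{layer}(ii), every $h$-layer has an $X_1\times X_2$-composition factor $M_1\otimes M_2$ with both $M_i$ nontrivial. Since $g_1$ lies in a subgroup $SL_2(q^{\dim W_1/2})$, Theorem \ref{known}(a) gives $d_{M_1}(g_1)\ge m-1$. Lemmas \ref{res}(i),(iii) and \ref{layer}(i) now yield $d_V(g)=o(g)$, a contradiction.
\end{proof}

\section{Spin groups}

Let $G=Spin(W)\in\CL$ and $n=\dim W$. Then $o(g)$ is the order of $g$ on $W$ modulo $\pm1$. For a singular vector $e\ne0$, the abelian group $U_{\la e\ra}$ and its character group are identified with the quadratic space $W_0=e^\perp/\la e\ra$. As $\dim W_0\ge5$, the group $\Omega(W_0)$ is transitive on the nonzero vectors of any given norm. So there is $\kappa\in\FF_q$ such that
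\begin{equation}\label{kappa}
\text{every nonzero vector of norm $\kappa$ in $W_0$ is a weight on $V$.}
\end{equation}

Let $Y\ni e$ be a nondegenerate $6$-dimensional subspace of type $-$, and let $X=Spin(Y)\cong SU_4(q)$. Then $U_{\la e\ra}\cap X\cong Y_0:=(e^\perp\cap Y)/\la e\ra$ is the group $A_E$ of Lemma \ref{large}(iii). Its characters of rank $2$ are the nonsingular vectors of $Y_0$. Since $W_0=Y_0\perp Y^\perp$ and $Y^\perp\ne0$, some vector of norm $\kappa$ has nonsingular projection to $Y_0$. Hence
\begin{equation}\label{six}
\text{$V|_{Spin(Y)}$ has a weight of rank $2$, and so is large.}
\end{equation}

\begin{theor}\label{spin}
If $G=Spin(W)\in\CL$, then $d_V(g)=o(g)$ for every semisimple $p$-element $g$.
\end{theor}

\begin{proof}
Assume $o(g)>2$.

1) Suppose $g$ stabilizes a totally singular subspace $E$ of dimension $1$ or $2$. The noncentral powers of $g$ act nontrivially on $U_E/A_E\cong\mathrm{Hom}(E^\perp/E,E)$. This group is irreducible under the Levi subgroup. So by Lemma \ref{layer}(iii), it suffices to show that it is nontrivial on $V^{A_E}$. If $\dim E=1$, then $A_E=1$. If $E=\la e,e_2\ra$, use a weight in \eqref{kappa} which is orthogonal to $e_2$ and not proportional to it.

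From now on we assume that there is no such $E$. By Lemma \ref{sing}, we may also assume that every leading submodule is nondegenerate. Fix one, say $W_1$. It has type $-$ and dimension $2m$. It occurs only once in $W$, because its homogeneous component is a Hermitian space over $\FF_{q^{2m}}$ without singular vectors. The eigenspaces of $g$ for $\pm1$ have no singular vectors, so they have dimension at most $2$.

2) Let $m=1$. Then $g^{q+1}$ is trivial on $W$, and
$$W=P_1\perp\cdots\perp P_s\perp L,\qquad s\ge3.$$
Here $g$ acts on the anisotropic planes $P_i$ as rotations of orders $o_1\ge\cdots\ge o_s$, and $L$ is zero or a line fixed pointwise. Put $Y=P_1\perp P_2\perp P_s$ and $X=Spin(Y)\cong SU_4(q)$. Then $g$ acts on $X$ as a $p$-element $y\in GU_4(q)$, with $o(y)$ dividing $q+1$. By Proposition \ref{red2} and Lemma \ref{res}(ii), $d_M(g)\ge o(y)$ for every $\la X,g\ra$-module $M$ which is large for $X$. So \eqref{six} finishes the proof if $o(y)=o(g)$.

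Otherwise $p=2$, $L\ne0$, and $o_1=o_s=o(g)=2o(y)$. Here $q>3$, as $P_1\not\cong P_2$. The element $h=g^{o(y)}$ is $-1$ on $L^\perp$ and $1$ on $L$. It centralizes $X$ and acts on $W_0$ as the reflection in $L$. Choose $0\ne l\in L$ of norm different from $\kappa$, and $v\in Y_0$ such that $v+l$ has norm $\kappa$. Then $v$ is nonsingular, and $h$ moves the weight $v+l$. By Lemma \ref{layer}(ii), every $h$-layer is large for $X$. Lemma \ref{layer}(i) applies.

In the remaining cases $m\ge2$, so $p$ is odd.

3) Let $m=2$. As $g$ is nontrivial on $W_1^\perp$, that space contains a nondegenerate irreducible submodule $W_2$ of dimension $4$. Put $X_i=Spin(W_i)\cong SL_2(q^2)$, and let $g_i\in X_i$ be the corresponding components of $g$.

Take $e\in W_1$. By \eqref{kappa}, there is a weight $v_1+v_2$ with $0\ne v_1\in(e^\perp\cap W_1)/\la e\ra$ and $0\ne v_2\in W_2$. Since $X_2$ moves it, the perfect group $X_2$ acts nontrivially on $[V,U_{\la e\ra}\cap X_1]$. So $V$ has an $X_1X_2$-composition factor $M_1\otimes M_2$ with both $M_i$ nontrivial.

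By Theorem \ref{known}(a), either $d_{M_1}(g_1)\ge|g|-1$, or $q$ is even and $|g|=q^2+1$. In the latter case $|g|=p\geq5$ by \cite[Lemma 2.2]{TZ1}, and $d_{M_i}(g_i)\ge p-2$ for $i=1,2$. In both cases Lemma \ref{res}(i),(iii) applies.

4) If $m\ge4$ is even, restrict to $Spin(W_1)$ and use Theorem \ref{known}(e),(f).

5) Let $m\ge3$ be odd, and $(m,q)\ne(3,2)$. Then $W_1$ is an $m$-dimensional Hermitian space on which $g$ acts as an irreducible element $y\in GU_m(q)$. Let $X\cong SU_m(q)$ be the corresponding subgroup of $G$.

Suppose $p\nmid(q+1)$, so $o(y)=o(g)$. A standard subgroup $SU_3(q)$ of $X$ is also a standard subgroup of some $Spin(Y)\cong SU_4(q)$. By \eqref{six} and two applications of Lemma \ref{large}(ii), $V|_X$ is large. So it has a nontrivial composition factor which is not a Weil module. Now use Proposition \ref{irr1} and Lemma \ref{res}(i).

Suppose $p\mid(q+1)$. Then $o(y)=m$ is a power of $p$, and $h=g^m$ acts on the Hermitian space $W_1$ as a scalar $\alpha$ of order $k=|h|=(q+1)_p$. A singular line of this space is a totally singular plane $E$ of $W$, and $A_E\le X\le C_G(h)$. On $U_E/A_E$, the element $h$ has the eigenvalues $\alpha^{\pm1}\beta$, where $\beta$ runs over its eigenvalues on $E^\perp/E$. These include $\alpha^2$, of order $k$, and at least $n-4\ge3$ of them differ from $1$. They all lie in $\FF_{q^2}$, so $[U_E/A_E,h]$ is reducible.

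By Theorem \ref{hhs}, $h$ has degree $k$ on the weight space of any nontrivial weight of $A_E$. Hence $X$ is nontrivial on every $h$-layer. Apply Proposition \ref{irr2} and Lemmas \ref{res}(ii) and \ref{layer}(i).

6) Finally, let $(m,q)=(3,2)$, so $|g|=9$. Then $W_1^\perp$ contains a $g$-invariant anisotropic plane. By Lemma \ref{res}(i) we may assume that $G=\Omega_8^+(2)$. Triality permutes the three classes of elements of order $9$ \cite{Atlas}. After twisting $V$, we may therefore assume that $g$ lies in the stabilizer $H\cong Sp_6(2)$ of a nonsingular vector.

The group $H$ contains a subgroup $Spin(Y)$, whose ten characters of rank $2$ are conjugate. By \eqref{six}, $V|_H$ has a composition factor $M$ of dimension $\ge10$. By Theorem \ref{known}(d), $d_M(g)=9$ unless $\ell=3$ and $\dim M=21$. In that case $M$ is the exterior square of the $7$-dimensional module \cite{JLPW}, on which $g$ is a single Jordan block $J_7$. As $J_7$ is the Heller translate of $J_2$, the module $J_7\otimes J_7$ is the direct sum of $J_2\otimes J_2$ and a free $\FF\la g\ra$-module. Its direct summand $M$ has dimension $21>4$, so $d_M(g)=9$ again.
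\end{proof}

Theorem \ref{main2}, and with it Theorem \ref{main1}, now follows. Linear and unitary groups are covered by Theorem \ref{known}(c), Propositions \ref{irr1} and \ref{irr2}, the first paragraph of \S5, and Propositions \ref{red1} and \ref{red2} together with Lemma \ref{large}(i). Symplectic groups are covered by Propositions \ref{irr3} and \ref{red3}, and spin groups by Theorem \ref{spin}.

\end{document}
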